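\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vQ}{\mathbf{Q}}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vte}{\vt_\ep}
\newcommand{\vue}{\vu_\ep}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fT}{\mathfrak{T}}
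\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dx}{\,\D x}
\newcommand{\dt}{\,\D t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\ip}[2]{\left\langle #1 , #2 \right\rangle}

\begin{document}

\title{\bf A short proof of the incompressible limit\\ for thermally driven convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Fourier system at low Mach and Froude numbers, in a bounded
container with slip walls held at a prescribed temperature. Fanelli and Feireisl proved that
weak solutions with ill--prepared data converge weakly to a solution of an
Oberbeck--Boussinesq system with a non--local boundary condition. We give a short proof of
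their theorem. Testing the equations against real exponentials shows that no acoustic
oscillations survive in the limit. The velocity and the temperature deviation therefore
converge strongly, and the limit of the convective terms is immediate.
\end{abstract}

{\small
\noindent{\bf 2020 Mathematics Subject Classification:} 35B25 (primary); 35Q30, 76N15 (secondary).

\tableofcontents
}

\section{Introduction}

A fluid that is heated unevenly in a gravitational field is set in motion by the resulting
differences in density. When this motion is slow compared with the speed of sound, one
commonly replaces the compressible \emph{primitive} equations by an incompressible
\emph{target} model, the Oberbeck--Boussinesq system.

For insulated containers, this replacement is justified in the monograph of Feireisl and
Novotn\'y \cite[Chapter 5]{FN}. Weak solutions with a prescribed wall temperature were
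constructed in \cite{CF}, \cite{FNopen}. Working with these solutions and with well--prepared
data, Bella, Feireisl and Oschmann \cite{BFO} discovered that the limit temperature obeys a
non--local boundary condition; see \cite{GOW} for a magnetic analogue. Ill--prepared data
were treated by Fanelli and Feireisl \cite[Theorem 3.1]{FF}, who obtained weak convergence on
arbitrary time intervals. We know of no other proof of their result.

The main obstacle in \cite{FF} is the possible presence of fast acoustic waves. To deal with
them, the entropy balance is cut off near the wall, and a wave system containing a time
primitive of the entropy production measure is derived. This system is regularized by a
spectral decomposition and then treated by the compensated compactness method of Lions and
Masmoudi \cite{LM}.

We show by a direct computation that the acoustic waves vanish in the limit. This has the
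following consequences:
\begin{itemize}
\item the cut--off, the time primitive of the measure, the spectral decomposition and the
compensated compactness argument are all unnecessary;
\item the velocity and the temperature deviation converge \emph{strongly}, whatever the shape
of the container.
\end{itemize}

Damping of sound by a wall is a known phenomenon. Desjardins, Grenier, Lions and Masmoudi
\cite{DGLM} used it to prove strong convergence for isentropic flows with no--slip walls,
under a generic condition on the domain. Jiang and Masmoudi \cite{JM1}, \cite{JM2} included
heat conduction and observed that it makes the condition on the domain superfluous. These
works rely on boundary layer expansions of the acoustic eigenmodes. What we add is an
elementary argument, valid for slip walls, which involves neither layers nor eigenmodes.

\subsection{The primitive system}

Let $\Omega\subset\R^3$ be a bounded domain and let $0<T<\infty$. The density $\vr$, the
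temperature $\vt$ and the velocity $\vu$ obey the \emph{Navier--Stokes--Fourier (NSF) system}
with Mach number $\ep$ and Froude number $\sqrt\ep$:
\begin{mdframed}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0, \label{nsf1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\Grad p
&=\Div\mathbb S+\frac1\ep\vr\Grad G, \label{nsf2}\\
\partial_t(\vr s)+\Div\Big(\vr s\vu+\frac{\vq}{\vt}\Big)
&=\frac1\vt\Big(\ep^2\,\mathbb S:\Ds\vu-\frac{\vq\cdot\Grad\vt}{\vt}\Big). \label{nsf3}
\end{align}
\end{mdframed}
The pressure $p$, the entropy $s$ and the internal energy $e$ are functions of $(\vr,\vt)$,
specified in Section \ref{CR}. With $\Ds\vu$ denoting the symmetric gradient,
\[
\mathbb S=\mathbb S(\vt,\Ds\vu)=2\mu(\vt)\Big(\Ds\vu-\frac13\Div\vu\,\mathbb I\Big)
+\eta(\vt)\Div\vu\,\mathbb I,\qquad \vq=-\kappa(\vt)\Grad\vt .
\]
The potential $G\in C^1(\Ov\Omega)$ is normalized, as in \cite{FF}, by $\intO{G}=0$. We fix
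constants $\Ov\vr,\Ov\vt>0$ and impose on $\partial\Omega$ the conditions
\begin{equation}\label{bc}
\vu\cdot\vn=0,\qquad (\mathbb S\vn)\times\vn=0,\qquad \vt=\vt_B:=\Ov\vt+\ep\fT_B .
\end{equation}
The datum $\fT_B$ is identified with a fixed extension in $C^1([0,T]\times\Ov\Omega)$, for
example the harmonic extension used in \cite{FF}.

A bar indicates evaluation at $(\Ov\vr,\Ov\vt)$; thus $\Ov\kappa=\kappa(\Ov\vt)$ and
$\Ov p_\vr=\partial_\vr p(\Ov\vr,\Ov\vt)$. We write $\|\cdot\|_q$ for the norm of
$L^q(\Omega)$ and $\ip{f}{g}=\intO{f\cdot g}$. Constants, including those implicit in
$\lesssim$ and $\approx$, do not depend on $\ep$.

\subsection{The target system}

Set
\begin{equation}\label{coef}
\alpha=\frac{\Ov p_\vt}{\Ov\vr\,\Ov p_\vr},\qquad
c_p=\Ov e_\vt+\frac{\Ov\vt\alpha\,\Ov p_\vt}{\Ov\vr},\qquad
\lambda=\frac{\Ov\vt\alpha\,\Ov p_\vt}{\Ov\vr\,c_p}\in(0,1).
\end{equation}
The \emph{Oberbeck--Boussinesq (OB) system} of \cite{BFO}, \cite{FF} reads
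\begin{mdframed}
\begin{align}
\Div\vU=0,\qquad \Ov p_\vr\Grad\fR+\Ov p_\vt\Grad\Theta&=\Ov\vr\Grad G, \label{ob1}\\
\Ov\vr\big(\partial_t\vU+\vU\cdot\Grad\vU\big)+\Grad\Pi
&=\Div\mathbb S(\Ov\vt,\Ds\vU)+\fR\Grad G, \label{ob2}\\
\Ov\vr c_p\big(\partial_t\Theta+\vU\cdot\Grad\Theta\big)-\Ov\vr\,\Ov\vt\alpha\,\vU\cdot\Grad G
&=\Ov\kappa\Del\Theta, \label{ob3}
\end{align}
with the following conditions on $\partial\Omega$:
\begin{equation}\label{ob4}
\vU\cdot\vn=0,\qquad \big(\mathbb S(\Ov\vt,\Ds\vU)\vn\big)\times\vn=0,\qquad
\Theta=\fT_B-\frac{\lambda}{1-\lambda}\frac1{|\Omega|}\intO{\Theta}.
\end{equation}
\end{mdframed}

\subsection{Main ideas of the proof}

The entropy balance has no singular term, so the entropy cannot oscillate rapidly in time.
Hence the fast oscillations of the density and of the pressure are both proportional to the
fast oscillation $\zeta$ of the temperature, which vanishes on the wall. Up to constants and
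small errors, $\zeta$ and the acoustic velocity $\vv$ solve the overdetermined problem
\[
\ep\partial_t\zeta+\Div\vv=0,\qquad \ep\partial_t\vv+\Grad\zeta=0,\qquad
\vv\cdot\vn|_{\partial\Omega}=0,\qquad \zeta|_{\partial\Omega}=0 .
\]
We may therefore integrate by parts against any smooth function. The choice
$\phi=\exp(\xi\cdot x)$, $\xi\in\R^3$, for which $\Del\phi=|\xi|^2\phi$, gives
\begin{equation}\label{model}
\ep\frac{\D}{\D t}\Big(\ip{\zeta}{\phi}\ip{\vv}{\Grad\phi}\Big)
=\ip{\vv}{\Grad\phi}^2+|\xi|^2\ip{\zeta}{\phi}^2 .
\end{equation}
The time integral of the left--hand side is $O(\ep)$, so both squares tend to zero in
$L^1(0,T)$. Since the exponentials span a dense set, no oscillation is left.

Differentiating a product of density and momentum is familiar from virial identities and from
\cite{LM}, and exponentials are classical test functions for overdetermined problems. The
point here is that real exponentials give both terms of \eqref{model} the same sign.

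The paper is organized as follows.
\begin{enumerate}[(i)]
\item Sections \ref{W} and \ref{M} contain the hypotheses and the theorem.
\item Section \ref{U} gives the uniform bounds. We compare the solution with the constant
state $(\Ov\vr,\Ov\vt)$ and close the estimate by a continuity argument. The static solutions,
the general relative energy inequality and the coercivity hypothesis on $\fT_B$ used in
\cite{FF} are not needed.
\item Section \ref{C} reduces the theorem to a strong convergence statement.
\item Section \ref{A} proves that statement by making \eqref{model} rigorous.
\end{enumerate}
Apart from textbook facts on Sobolev spaces, we quote only Korn's inequality and the
Helmholtz decomposition in $L^2$.

\section{Weak solutions}\label{W}

We work with the weak solutions of \cite[Definition 2.1]{FF}, and list only those of their
properties that we use.

\begin{Definition}[{\bf NSF system}]\label{DN}
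A \emph{weak solution} of \eqref{nsf1}--\eqref{bc} with initial data $(\vr_0,\vt_0,\vu_0)$ is
a triple with $\vr\ge0$ and $\vt>0$ a.e.,
\[
\vu\in L^2(0,T;W^{1,2}(\Omega;\R^3)),\qquad \vu\cdot\vn|_{\partial\Omega}=0,\qquad
\vt-\vt_B\in L^2(0,T;W^{1,2}_0(\Omega)),
\]
for which the integrals below exist and the following relations hold.
\begin{itemize}
\item {\bf Mass.} For all $\varphi\in C^1_c([0,T)\times\Ov\Omega)$,
\begin{equation}\label{wf1}
\int_0^T\!\!\intO{\big(\vr\partial_t\varphi+\vr\vu\cdot\Grad\varphi\big)}\dt
=-\ip{\vr_0}{\varphi(0)}.
\end{equation}
\item {\bf Momentum.} For all $\bfphi\in C^1_c([0,T)\times\Ov\Omega;\R^3)$ tangent to
$\partial\Omega$,
\begin{equation}\label{wf2}
\int_0^T\!\!\intO{\Big(\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu-\mathbb S):\Grad\bfphi
+\frac{p}{\ep^2}\Div\bfphi+\frac\vr\ep\Grad G\cdot\bfphi\Big)}\dt
=-\ip{\vr_0\vu_0}{\bfphi(0)}.
\end{equation}
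\item {\bf Entropy.} There is a finite non--negative measure $\sigma$ on
$[0,T]\times\Ov\Omega$, not smaller than the right--hand side of \eqref{nsf3}, such that for
all $\varphi\in C^1_c([0,T)\times\Omega)$,
\begin{equation}\label{wf3}
\int_0^T\!\!\intO{\Big(\vr s\,\partial_t\varphi+\Big(\vr s\vu+\frac\vq\vt\Big)\cdot\Grad\varphi\Big)}\dt
+\int\varphi\,\D\sigma=-\ip{\vr_0s(\vr_0,\vt_0)}{\varphi(0)}.
\end{equation}
\item {\bf Ballistic energy.} For a.a.\ $\tau\in(0,T)$, with the value at $t=0$ computed from
the data,
\begin{multline}\label{wf4}
\left[\intO{\Big(\frac{\ep^2}2\vr|\vu|^2+\vr e-\vt_B\vr s\Big)}\right]_{t=0}^{t=\tau}
+\int_{[0,\tau)\times\Ov\Omega}\vt_B\,\D\sigma\\
\le\int_0^\tau\!\!\intO{\Big(\ep\vr\vu\cdot\Grad G-\vr s\,\partial_t\vt_B
-\Big(\vr s\vu+\frac\vq\vt\Big)\cdot\Grad\vt_B\Big)}\dt .
\end{multline}
\end{itemize}
\end{Definition}

In \cite{FF} the last inequality is written with a test function of time. Letting that
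function tend to the indicator of $[0,\tau)$ gives \eqref{wf4}. For the existence of weak
solutions, which is not our subject, see \cite{CF}, \cite{FNopen} and \cite[Section 2.4]{FF}.

\begin{Definition}[{\bf OB system}]\label{DO}
Functions $\fR,\vU,\Theta\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$ form a \emph{weak
solution} of \eqref{ob1}--\eqref{ob4} with initial data $(\vU_0,\Theta_0)$ if \eqref{ob1} holds
a.e., the first and third conditions in \eqref{ob4} hold in the sense of traces, and
\begin{align}
\int_0^T\!\!\intO{\Big(\Ov\vr\vU\cdot\partial_t\bfphi
+\big(\Ov\vr\vU\otimes\vU-\mathbb S(\Ov\vt,\Ds\vU)\big):\Grad\bfphi+\fR\Grad G\cdot\bfphi\Big)}\dt
=-\Ov\vr\ip{\vU_0}{\bfphi(0)}, \label{wo1}\\
\int_0^T\!\!\intO{\Big((c_p\Theta-\Ov\vt\alpha G)(\partial_t\varphi+\vU\cdot\Grad\varphi)
-\frac{\Ov\kappa}{\Ov\vr}\Grad\Theta\cdot\Grad\varphi\Big)}\dt
=-\ip{c_p\Theta_0-\Ov\vt\alpha G}{\varphi(0)} \label{wo2}
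\end{align}
for all solenoidal $\bfphi$ as in \eqref{wf2} and all $\varphi$ as in \eqref{wf3}.
\end{Definition}

\subsection{Constitutive hypotheses}\label{CR}

The equations of state are those of \cite{FF}. With $Z=\vr\vt^{-3/2}$ and $a>0$,
\begin{equation}\label{c1}
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad
\vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad
\vr s=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3,
\end{equation}
where $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$, and
\begin{equation}\label{c2}
\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2}<0,\qquad
\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\qquad \lim_{Z\to\infty}\mathcal S(Z)=0 .
\end{equation}
The transport coefficients are $C^1$ functions such that
\begin{equation}\label{c3}
\mu(\vt)\approx1+\vt,\qquad 0\le\eta(\vt)\lesssim1+\vt,\qquad
\kappa(\vt)\approx1+\vt^\beta,\quad\beta\ge2 .
\end{equation}

Differentiating \eqref{c1}, we find Gibbs' relation $\vt Ds=De+pD(1/\vr)$ and
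\begin{equation}\label{signs}
\partial_\vr p>0,\qquad \partial_\vt p=-\vr^2\partial_\vr s>0,\qquad
\vt\,\partial_\vt(\vr s)=\partial_\vt(\vr e)\ge4a\vt^3 .
\end{equation}
By \eqref{c2}, $P(Z)/Z^{5/3}$ decreases to a positive limit. Moreover
$|\mathcal S'(Z)|\lesssim1/Z$ for $Z\le1$, whence $0\le\mathcal S(Z)\lesssim1+1/Z$ for all
$Z>0$. Therefore
\begin{equation}\label{growth}
\vr^{5/3}+\vt^4\lesssim\vr e,\qquad 0\le p\le\vr e,\qquad 0\le\vr s\lesssim1+\vr+\vt^3 .
\end{equation}

\subsection{Two classical tools}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. The trace--free \emph{Korn inequality}
\cite{Dain} states that
\begin{equation}\label{korn}
\|\vv\|_{W^{1,2}}\lesssim\Big\|\Ds\vv-\frac13\Div\vv\,\mathbb I\Big\|_2+\|\vv\|_1
\qquad\text{for all }\vv\in W^{1,2}(\Omega;\R^3).
\end{equation}
(It is usually written with $\|\vv\|_2$ on the right. The two forms are equivalent, by
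interpolation of $L^2$ between $L^1$ and $L^6$.) The \emph{Helmholtz decomposition}
\cite[Chapter I, Theorem 1.4]{Temam} is the orthogonal splitting
\begin{equation}\label{helm}
L^2(\Omega;\R^3)=\Ov{\{\vw\in C^\infty_c(\Omega;\R^3):\Div\vw=0\}}\ \oplus\ \Grad W^{1,2}(\Omega).
\end{equation}
We denote by $\mathbf H$ the projection onto the first summand.

\section{Main result}\label{M}

\begin{mdframed}
\begin{Theorem}[{\bf Incompressible limit}]\label{main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and assume \eqref{c1}--\eqref{c3}. For a
sequence $\ep\to0$, let $(\vre,\vte,\vue)$ be weak solutions of \eqref{nsf1}--\eqref{bc} with
initial data $(\Ov\vr+\ep\vr_{0,\ep},\ \Ov\vt+\ep\vt_{0,\ep},\ \vu_{0,\ep})$, where
\[
\intO{\vr_{0,\ep}}=0,\qquad
(\vr_{0,\ep},\vt_{0,\ep},\vu_{0,\ep})\to(\fR_0,\fT_0,\vu_0)\ \text{ weakly-(*) in }L^\infty(\Omega).
\]
Then, along a subsequence,
\begin{equation}\label{weak}
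\begin{aligned}
\fR_\ep:=\frac{\vre-\Ov\vr}\ep&\to\fR &&\text{weakly-(*) in }L^\infty(0,T;L^{5/3}),\\
\fT_\ep:=\frac{\vte-\Ov\vt}\ep&\to\fT &&\text{weakly-(*) in }L^\infty(0,T;L^2)
\text{ and weakly in }L^2(0,T;W^{1,2}),\\
\vue&\to\vU &&\text{weakly in }L^2(0,T;W^{1,2}),
\end{aligned}
\end{equation}
and
\begin{equation}\label{strong}
\vue\to\vU,\qquad\fT_\ep\to\fT\qquad\text{strongly in }L^2((0,T)\times\Omega).
\end{equation}
The functions $\fR$, $\vU$ and $\Theta:=\fT-\frac\lambda{|\Omega|}\intO{\fT}$ form a weak
solution of the OB system \eqref{ob1}--\eqref{ob4} with initial data
\begin{equation}\label{data}
\vU_0=\mathbf H[\vu_0],\qquad
c_p\Theta_0=\Ov\vt\big(\Ov s_\vr\fR_0+\Ov s_\vt\fT_0+\alpha G\big).
\end{equation}
\end{Theorem}
\end{mdframed}

This contains \cite[Theorem 3.1]{FF}. That theorem does not assert \eqref{strong}, and it
assumes in addition that $\Omega$ is of class $C^3$, that $\beta>6$, that $\vt_{0,\ep}$ has
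zero mean, and that the harmonic extension of $\fT_B$ satisfies a coercivity condition.

\begin{Remark}
In the arXiv version of \cite{FF}, the formula for $\Theta_0$ is printed with $\Ov\vr c_p$ in
place of $c_p$. The extra factor is a misprint, since the limit entropy equation in
\cite[Section 5.2]{FF} leads to \eqref{data}. As a check, take data of zero mean with
$\Ov p_\vr\fR_0+\Ov p_\vt\fT_0=\Ov\vr G$. Then \eqref{data} gives $\Theta_0=\fT_0$, as it should.
\end{Remark}

The proof occupies Sections \ref{U}--\ref{A}. Throughout, $\ep$ is sufficiently small.

\section{Uniform bounds}\label{U}

Besides $\fR_\ep$ and $\fT_\ep$, we use the scaled entropy, pressure and entropy flux
\[
S_\ep=\vre\frac{s(\vre,\vte)-\Ov s}\ep,\qquad
\pi_\ep=\frac{p(\vre,\vte)-\Ov p}\ep,\qquad
\vQ_\ep=\frac{\kappa(\vte)}{\vte}\Grad\fT_\ep,
\]
and we write $\mathbb S_\ep=\mathbb S(\vte,\Ds\vue)$. By \eqref{wf1} the mass is conserved, so
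that $\intO{\fR_\ep}=0$.

\subsection{What the energy controls}

We measure the distance to the constant state by the function
\[
H(\vr,\vt)=\vr e-\Ov\vt\vr(s-\Ov s)-\Big(\Ov e+\frac{\Ov p}{\Ov\vr}\Big)\vr+\Ov p .
\]
This function and its coercivity \eqref{coer} are standard, cf.\ \cite[Lemma 5.1]{FN}; we
include the proof.

\begin{Lemma}\label{LH}
For all $\vr\ge0$ and $\vt>0$ we have $H\ge0$ and
\begin{equation}\label{H1}
|\vr-\Ov\vr|\lesssim H^{1/2}+H^{3/5},\qquad |\vt-\Ov\vt|\lesssim H^{1/2},\qquad
|\vr(s-\Ov s)|\lesssim H^{1/2}+H^{3/4}.
\end{equation}
If $g=p-\Ov p$ or $g=\vr(s-\Ov s)$, then for every $\delta>0$,
\begin{equation}\label{H2}
\big|g-\Ov g_\vr(\vr-\Ov\vr)-\Ov g_\vt(\vt-\Ov\vt)\big|\le\delta H^{1/2}+C_\delta H .
\end{equation}
\end{Lemma}

\begin{proof}
By Gibbs' relation, $H$ and $\partial_\vr H$ vanish at $(\Ov\vr,\Ov\vt)$, and
\[
\partial^2_\vr H(\vr,\Ov\vt)=\frac{\partial_\vr p(\vr,\Ov\vt)}\vr,\qquad
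\partial_\vt H=\frac{\vt-\Ov\vt}\vt\,\partial_\vt(\vr e).
\]
Let $K=[\Ov\vr/2,2\Ov\vr]\times[\Ov\vt/2,2\Ov\vt]$. Integrate first in $\vr$ along
$\vt=\Ov\vt$, and then in $\vt$. By \eqref{signs}, $H$ is comparable on $K$ to the squared
distance from $(\Ov\vr,\Ov\vt)$, and $H\gtrsim1$ outside $K$. Also $H\ge\frac12\vr e-C$ by
\eqref{growth}. Thus
\begin{equation}\label{coer}
H\approx|\vr-\Ov\vr|^2+|\vt-\Ov\vt|^2\ \text{ on }K,\qquad H\gtrsim1+\vr e\ \text{ outside }K .
\end{equation}
Together with \eqref{growth}, this gives \eqref{H1}. In a small neighbourhood of
$(\Ov\vr,\Ov\vt)$, the left--hand side of \eqref{H2} is at most $\delta H^{1/2}$, because $g$ is
differentiable. Outside this neighbourhood it is at most $C(1+\vr e)\le C_\delta H$.
\end{proof}

Define the energy and the dissipation by
\[
E_\ep(t)=\intO{\Big(\frac12\vre|\vue|^2+\frac{H(\vre,\vte)}{\ep^2}\Big)},\qquad
D_\ep(t)=\intO{\Big(\frac{\mathbb S_\ep:\Ds\vue}{\vte}+\frac{\kappa(\vte)}{\vte^2}|\Grad\fT_\ep|^2\Big)} .
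\]
By \eqref{coer}, the initial energy satisfies $E_\ep(0)\lesssim1$. Since
$\|H^{1/q}\|_q\le(\ep^2E_\ep)^{1/q}$, the bounds \eqref{H1} and the conservation of mass yield
\begin{equation}\label{byE}
\|\fR_\ep\|_{5/3}+\|\fT_\ep\|_2+\|S_\ep\|_{4/3}+\|\vre\vue\|_1
\lesssim E_\ep^{1/2}\,(1+\ep^2E_\ep)^{1/4}.
\end{equation}

\subsection{What the dissipation controls}

\begin{Lemma}\label{LD}
At almost every time,
\begin{gather}
\|\fT_\ep\|^2_{W^{1,2}}\lesssim1+D_\ep,\qquad
\Big\|\vQ_\ep-\frac{\Ov\kappa}{\Ov\vt}\Grad\fT_\ep\Big\|_1\lesssim\ep(1+D_\ep), \label{byD1}\\
\|\vue\|^2_{W^{1,2}}\lesssim D_\ep+E_\ep\qquad\text{provided that }E_\ep\le1/\ep. \label{byD2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $L(\vt)=\int_{\Ov\vt}^\vt z^{-1}\sqrt{\kappa(z)}\,\D z$, so that
$\|L'(\vte)\Grad\fT_\ep\|_2^2\le D_\ep$. Since $\beta\ge2$, we have $L'\gtrsim1$. The functions
$\fT_\ep$ and $L(\vte)/\ep$ have bounded boundary values, so Poincar\'e's inequality gives
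\[
\|\fT_\ep\|^2_{W^{1,2}}+\|L(\vte)/\ep\|_2^2\lesssim1+D_\ep .
\]
(To justify the chain rule, truncate $\vte$ at the levels $1/n$ and $n$ and use Fatou's lemma.)
Next,
\[
\Big|\frac{\kappa(\vt)}\vt-\frac{\Ov\kappa}{\Ov\vt}\Big|\lesssim|L(\vt)|\,L'(\vt)
\qquad\text{for all }\vt>0,
\]
because the right--hand side is comparable to $|\log\vt|/\vt$ near $0$, to $|\vt-\Ov\vt|$ near
$\Ov\vt$, and to $\vt^{\beta-1}$ near infinity. Multiplying by $|\Grad\fT_\ep|$ and applying the
Cauchy--Schwarz inequality completes the proof of \eqref{byD1}.

Finally, $\mu(\vt)/\vt\gtrsim1$ and $\Ov\vr\vue=\vre\vue-\ep\fR_\ep\vue$. If $E_\ep\le1/\ep$,
then \eqref{korn} and \eqref{byE} give
\[
\|\vue\|_{W^{1,2}}\lesssim D_\ep^{1/2}+\|\vre\vue\|_1+\ep\|\fR_\ep\|_{5/3}\|\vue\|_{5/2}
\lesssim D_\ep^{1/2}+E_\ep^{1/2}+\ep^{1/2}\|\vue\|_{W^{1,2}},
\]
and the last term is absorbed on the left.
\end{proof}

\subsection{The energy estimate}

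Testing \eqref{wf1} with $\vt_B$ shows that \eqref{wf4} is unchanged when $s$ is replaced by
$s-\Ov s$. Testing it with $G$ shows that the gravitational term in \eqref{wf4} equals
$\ep^2[\ip{\fR_\ep}{G}]_{t=0}^{t=\tau}$. After division by $\ep^2$, and since the mass is
conserved, \eqref{wf4} becomes
\[
\Big[E_\ep-\ip{S_\ep}{\fT_B}-\ip{\fR_\ep}{G}\Big]_{t=0}^{t=\tau}
+\frac1{\ep^2}\int_{[0,\tau)\times\Ov\Omega}\vt_B\,\D\sigma_\ep\le\int_0^\tau f_\ep\dt,
\]
where
\[
f_\ep=\ip{\vQ_\ep-S_\ep\vue}{\Grad\fT_B}-\ip{S_\ep}{\partial_t\fT_B}.
\]
By \eqref{byE}, the two pairings on the left are $O(1+E_\ep^{3/4})$, so Young's inequality
absorbs them. Hence there is a constant $C_0$ such that, for a.a.\ $\tau$,
\begin{equation}\label{F}
E_\ep(\tau)+\frac1{\ep^2}\sigma_\ep\big([0,\tau)\times\Ov\Omega\big)
\le F_\ep(\tau):=C_0\Big(1+\int_0^\tau|f_\ep|\dt\Big).
\end{equation}
The function $F_\ep$ is continuous and non--decreasing on $[0,T)$. The lower bound on
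$\sigma_\ep$ implies $\int_0^\tau D_\ep\dt\le F_\ep(\tau)$, for a.a.\ $\tau$ and then for all
$\tau$ by continuity.

Suppose that $F_\ep(\tau)\le1/\ep$. Then $E_\ep\le1/\ep$ a.e.\ on $(0,\tau)$. On this interval,
\eqref{byE} and Lemma \ref{LD} give
\[
|f_\ep|\lesssim\|\vQ_\ep\|_1+\|S_\ep\|_{4/3}\big(1+\|\vue\|_4\big)
\lesssim(1+D_\ep)^{1/2}+\ep(1+D_\ep)+E_\ep^{1/2}(1+D_\ep+E_\ep)^{1/2}.
\]
For small $\ep$ it follows that $C_0|f_\ep|\le\frac12D_\ep+C_1(1+E_\ep)$, and so
\[
F_\ep(\tau)\le C_0+\frac12F_\ep(\tau)+C_1\int_0^\tau(1+F_\ep)\dt .
\]
By Gr\"onwall's lemma, $F_\ep\le M:=(1+2C_0)\exp(2C_1T)$ for as long as $F_\ep\le1/\ep$. If
$\ep<1/M$, the continuous function $F_\ep$, which starts from $C_0<M$, can therefore never
reach $1/\ep$. Thus $F_\ep\le M$ on $[0,T)$.

In view of \eqref{F}, \eqref{byE} and Lemma \ref{LD}, we have proved
\begin{align}
\operatorname*{ess\,sup}_{t\in(0,T)}\Big(E_\ep+\|\fR_\ep\|_{5/3}+\|\fT_\ep\|_2
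+\|S_\ep\|_{4/3}+\|\vre\vue\|_1\Big)&\lesssim1, \label{ub1}\\
\int_0^T\Big(D_\ep+\|\vue\|^2_{W^{1,2}}+\|\fT_\ep\|^2_{W^{1,2}}\Big)\dt
+\frac1{\ep^2}\sigma_\ep\big([0,T)\times\Ov\Omega\big)&\lesssim1. \label{ub2}
\end{align}

\section{Convergence to the target system}\label{C}

In the scaled variables, \eqref{wf1}--\eqref{wf3} are the weak forms, with the same test
functions, of
\begin{align}
\ep\partial_t\fR_\ep+\Div(\vre\vue)&=0, \label{e1}\\
\partial_t(\vre\vue)+\Div(\vre\vue\otimes\vue-\mathbb S_\ep)+\frac1\ep\Grad(\pi_\ep-\Ov\vr G)
&=\fR_\ep\Grad G, \label{e2}\\
\partial_tS_\ep+\Div(S_\ep\vue-\vQ_\ep)&=\sigma_\ep/\ep . \label{e3}
\end{align}
To get \eqref{e3} we subtracted $\Ov s$ times \eqref{wf1} from \eqref{wf3}. By \eqref{byD1},
\eqref{ub1} and \eqref{ub2},
\begin{equation}\label{flux}
\vre\vue\otimes\vue,\quad\mathbb S_\ep,\quad S_\ep\vue,\quad\vQ_\ep
\qquad\text{are bounded in }L^1((0,T)\times\Omega).
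\end{equation}

\subsection{Weak limits}\label{C1}

By \eqref{ub1} and \eqref{ub2}, we may pass to a subsequence for which \eqref{weak} holds and
$S_\ep\to S$ weakly-(*) in $L^\infty(0,T;L^{4/3})$. Moreover,
\begin{equation}\label{mom}
\vre\vue-\Ov\vr\vue=\ep\fR_\ep\vue\to0\quad\text{in }L^2(0,T;L^1).
\end{equation}
Letting $\ep\to0$ in \eqref{e1}, in the boundary conditions and in the mass constraint, we get
\begin{equation}\label{lim0}
\Div\vU=0,\qquad\vU\cdot\vn|_{\partial\Omega}=0,\qquad\fT|_{\partial\Omega}=\fT_B,\qquad
\intO{\fR}=0 .
\end{equation}
Since $\vte\to\Ov\vt$ in $L^2((0,T)\times\Omega)$ and $\mu$, $\eta$ are continuous with at most
linear growth, $\mu(\vte)$ and $\eta(\vte)$ converge strongly in the same space. This fact and
\eqref{byD1} give
\begin{equation}\label{diff}
\mathbb S_\ep\to\mathbb S(\Ov\vt,\Ds\vU),\qquad
\vQ_\ep\to\frac{\Ov\kappa}{\Ov\vt}\Grad\fT\qquad\text{weakly in }L^1((0,T)\times\Omega).
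\end{equation}

Now divide \eqref{H2} by $\ep$ and integrate over $\Omega$. By \eqref{ub1}, the right--hand side
is $\lesssim\delta+C_\delta\ep$. As $\delta$ is arbitrary,
\begin{equation}\label{lin}
S_\ep-\Ov\vr(\Ov s_\vr\fR_\ep+\Ov s_\vt\fT_\ep)\to0,\qquad
\pi_\ep-(\Ov p_\vr\fR_\ep+\Ov p_\vt\fT_\ep)\to0\qquad\text{in }L^\infty(0,T;L^1).
\end{equation}
In particular $S=\Ov\vr(\Ov s_\vr\fR+\Ov s_\vt\fT)$. In the same way, the initial value of
$S_\ep$ converges weakly to $S_0:=\Ov\vr(\Ov s_\vr\fR_0+\Ov s_\vt\fT_0)$.

\subsection{The Boussinesq relation and the non--local term}\label{C2}

The algebra in this subsection is that of \cite{BFO}, \cite{FF}. Put
$\pi=\Ov p_\vr\fR+\Ov p_\vt\fT$ and $m(t)=\frac1{|\Omega|}\intO{\fT}$, so that
$\Theta=\fT-\lambda m$. Multiplying \eqref{e2} by $\ep$ and letting $\ep\to0$, we obtain
$\Grad\pi=\Ov\vr\Grad G$, which is the second equation in \eqref{ob1}. As $\fR$ and $G$ have
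zero mean,
\begin{equation}\label{bous}
\pi=\Ov p_\vr\fR+\Ov p_\vt\fT=\Ov\vr G+\Ov p_\vt\,m(t).
\end{equation}
In particular, $\fR$ has the regularity required in Definition \ref{DO}. By \eqref{coef} and
\eqref{signs}, $\Ov\vr\,\Ov s_\vr=-\alpha\Ov p_\vr$ and $\Ov\vt\,\Ov s_\vt=(1-\lambda)c_p$.
Eliminating $\fR$ by means of \eqref{bous}, we find
\begin{equation}\label{STheta}
\Ov\vt S=-\Ov\vr\,\Ov\vt\alpha G+\Ov\vr\lambda c_p(\fT-m)+\Ov\vr(1-\lambda)c_p\fT
=\Ov\vr\big(c_p\Theta-\Ov\vt\alpha G\big).
\end{equation}
The mean of $\Theta$ is $(1-\lambda)m$ and its trace is $\fT_B-\lambda m$. This is the non--local
condition in \eqref{ob4}.

\subsection{The momentum and heat equations}

The next statement is proved in Section \ref{A}, using only what has been established so far.

\begin{Proposition}\label{PS}
The strong convergence \eqref{strong} holds.
\end{Proposition}

Let us deduce the theorem from it. By interpolation with the bound in $L^2(0,T;L^6)$, we have
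$\vue\to\vU$ in $L^2(0,T;L^5)$. Since $\vre\to\Ov\vr$ in $L^\infty(0,T;L^{5/3})$ and $S_\ep\to S$
weakly-(*) in $L^\infty(0,T;L^{4/3})$, it follows that
\[
\vre\vue\otimes\vue\to\Ov\vr\vU\otimes\vU\ \text{ strongly},\qquad
S_\ep\vue\to S\vU\ \text{ weakly}\qquad\text{in }L^1((0,T)\times\Omega).
\]
The first limit and \eqref{ub1} show that $\vU\in L^\infty(0,T;L^2)$.

For solenoidal test functions tangent to $\partial\Omega$, the singular term in \eqref{e2}
drops out and $\ip{\vu_0}{\bfphi(0)}=\ip{\mathbf H[\vu_0]}{\bfphi(0)}$. By \eqref{mom} and
\eqref{diff}, the limit of \eqref{e2} is \eqref{wo1}.

In \eqref{e3}, the measure $\sigma_\ep/\ep$ has mass $O(\ep)$ on $[0,T)\times\Ov\Omega$. The
limit is thus the weak form of
\[
\partial_tS+\Div(S\vU)=\frac{\Ov\kappa}{\Ov\vt}\Del\Theta,\qquad S(0)=S_0 .
\]
By \eqref{STheta}, this is \eqref{wo2} with $\Ov\vr(c_p\Theta_0-\Ov\vt\alpha G)=\Ov\vt S_0$, in
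agreement with \eqref{data}. It only remains to prove Proposition \ref{PS}.

\section{Disappearance of the acoustic waves}\label{A}

Set $\zeta_\ep=\fT_\ep-\fT$. Since $\fT_\ep$ and $\fT$ have the same trace,
\begin{equation}\label{zeta}
\zeta_\ep\to0\quad\text{weakly in }L^2(0,T;W^{1,2}_0(\Omega)).
\end{equation}

\subsection{Quantities that do not oscillate}

Let $\phi\in C^\infty_c(\Omega)$, and let $\vw\in C^\infty_c(\Omega;\R^3)$ be solenoidal. By
\eqref{e2}--\eqref{flux}, \eqref{ub1} and \eqref{ub2}, the functions $\ip{S_\ep}{\phi}$ and
$\ip{\vre\vue}{\vw}$ are bounded in $BV(0,T)$. They are therefore precompact in $L^2(0,T)$, and
converge strongly to their weak limits. Using \eqref{mom}, we obtain
\begin{align}
\ip{\vue-\vU}{\vw}&\to0\ \text{ in }L^2(0,T)
&&\text{for all solenoidal }\vw\in C^\infty_c(\Omega;\R^3), \label{slow1}\\
\ip{S_\ep-S}{\phi}&\to0\ \text{ in }L^2(0,T)
&&\text{for all }\phi\in L^4(\Omega). \label{slow2}
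\end{align}
In \eqref{slow2} we passed from $C^\infty_c(\Omega)$ to $L^4(\Omega)$ by density, which is
allowed because $S_\ep$ is bounded in $L^\infty(0,T;L^{4/3})$.

By \eqref{signs}, the constants $A=-\Ov s_\vt/\Ov s_\vr$ and $B=A\,\Ov p_\vr+\Ov p_\vt$ are
positive. From \eqref{slow2} and \eqref{lin} we get, for every $\phi\in L^\infty(\Omega)$,
\begin{equation}\label{prop}
\ip{\fR_\ep-\fR-A\zeta_\ep}{\phi}\to0,\qquad\ip{\pi_\ep-\pi-B\zeta_\ep}{\phi}\to0
\qquad\text{in }L^2(0,T).
\end{equation}

\subsection{Testing with exponentials}

\begin{Lemma}\label{LE}
Let $\phi(x)=\exp(\xi\cdot x)$ with $\xi\in\R^3\setminus\{0\}$. Then
$\ip{\vue-\vU}{\Grad\phi}\to0$ and $\ip{\zeta_\ep}{\phi}\to0$ in $L^2(0,T)$.
\end{Lemma}

\begin{proof}
Fix any $\vw\in C^\infty_c(\Omega;\R^3)$ and set
\[
X_\ep=\ip{\fR_\ep}{\phi},\qquad Y_\ep=\ip{\vre\vue}{\vw}.
\]
These functions are bounded uniformly in $t$ and $\ep$, by \eqref{ub1}. They are absolutely
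continuous on $[0,T]$ by \eqref{e1} and \eqref{e2}; recall that the test functions in
\eqref{wf1} need not vanish on $\partial\Omega$. The same equations, together with
\eqref{flux}, \eqref{mom}, \eqref{bous} and \eqref{prop}, give
\begin{align*}
\ep X_\ep'&=\ip{\vre\vue}{\Grad\phi}=\Ov\vr\ip{\vue}{\Grad\phi}+o(1),\\
\ep Y_\ep'&=\ip{\pi_\ep-\pi}{\Div\vw}+o(1)=-B\ip{\Grad\zeta_\ep}{\vw}+o(1),
\end{align*}
where $o(1)$ denotes terms tending to zero in $L^1(0,T)$. Since
$\int_0^T\ep(X_\ep Y_\ep)'\dt=O(\ep)$, we conclude that
\[
\int_0^T\Big(\Ov\vr\ip{\vue}{\Grad\phi}Y_\ep-B\,X_\ep\ip{\Grad\zeta_\ep}{\vw}\Big)\dt\to0 .
\]
By \eqref{mom} and \eqref{prop}, up to errors that vanish in $L^2(0,T)$, we may replace $Y_\ep$
by $\Ov\vr\ip{\vue}{\vw}$ and $X_\ep$ by $\ip{\fR}{\phi}+A\ip{\zeta_\ep}{\phi}$. The function
$\ip{\fR}{\phi}$ does not depend on $\ep$, so its contribution tends to zero by \eqref{zeta}.
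Hence
\begin{equation}\label{key}
\int_0^T\Big(\Ov\vr^{\,2}\ip{\vue}{\Grad\phi}\ip{\vue}{\vw}
-AB\ip{\zeta_\ep}{\phi}\ip{\Grad\zeta_\ep}{\vw}\Big)\dt\to0 .
\end{equation}

The integral in \eqref{key} is linear in $\vw$. By \eqref{ub2}, it is bounded by $C\|\vw\|_2$
uniformly in $\ep$. Therefore \eqref{key} extends by density to every
$\vw\in L^2(\Omega;\R^3)$, and we may take $\vw=\Grad\phi$. As $\zeta_\ep$ has zero trace,
\[
\ip{\Grad\zeta_\ep}{\Grad\phi}=-\ip{\zeta_\ep}{\Del\phi}=-|\xi|^2\ip{\zeta_\ep}{\phi},
\]
and \eqref{key} becomes
\[
\int_0^T\Big(\Ov\vr^{\,2}\ip{\vue}{\Grad\phi}^2+AB|\xi|^2\ip{\zeta_\ep}{\phi}^2\Big)\dt\to0 .
\]
This proves the lemma, because $AB>0$ and $\ip{\vU}{\Grad\phi}=0$ by \eqref{lim0}.
\end{proof}

\subsection{Strong convergence}

The closed linear span in $W^{1,2}(\Omega)$ of the functions $\exp(\xi\cdot x)$, $\xi\ne0$,
contains the constant $1$ and all derivatives with respect to $\xi$ at $\xi=0$. It thus
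contains all polynomials, and so it is the whole of $W^{1,2}(\Omega)$.

Let $\vv_\ep=(\vue-\vU,\zeta_\ep)$. This sequence is bounded in
$L^2(0,T;W^{1,2}(\Omega;\R^4))$, so the functions $\mathbf h$ for which
$\ip{\vv_\ep}{\mathbf h}\to0$ in $L^2(0,T)$ form a closed subspace of $L^2(\Omega;\R^4)$. By
\eqref{slow1}, Lemma \ref{LE} and \eqref{helm}, this subspace is all of $L^2(\Omega;\R^4)$.

Let $(\mathbf h_j)$ be any orthonormal basis of $L^2(\Omega;\R^4)$. The unit ball of $W^{1,2}$
is compact in $L^2$, so Parseval's series converges uniformly on it. In other words, there are
numbers $\delta_N\to0$ such that
\[
\|\vv\|_2^2\le\sum_{j=1}^N\ip{\vv}{\mathbf h_j}^2+\delta_N\|\vv\|^2_{W^{1,2}}
\qquad\text{for all }\vv\in W^{1,2}(\Omega;\R^4).
\]
Apply this to $\vv_\ep(t)$, integrate over $(0,T)$, and let first $\ep\to0$ and then
$N\to\infty$. We obtain $\vv_\ep\to0$ in $L^2((0,T)\times\Omega)$. This proves Proposition
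\ref{PS}, and with it Theorem \ref{main}. \qed

\end{document}
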